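\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\NZ}{\mathcal{NZ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cdn}{cdn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title{Stable representations of tame posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
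We prove that a finite poset is of tame representation type if and only if each of its Schurian representations is stable for some positive weight. This extends a theorem of Futorny and Iusenko from finite type to the largest class of posets for which such a statement can hold. If the poset is of polynomial growth, the weight can be taken arbitrarily close to the coordinate vector. Over the complex numbers it follows that every Schurian representation of a tame poset is unitarizable, which answers a question of Weist and Yusenko.
\end{abstract}

\maketitle

\section*{Introduction}

A representation of a finite poset $S$ is a vector space $V_0$ with a monotone family of subspaces $V_s$, $s\in S$. It is stable for a weight $\chi=(\chi_s)$ if the ratio $\sum_s\chi_s\dim(V_s\cap K)/\dim K$ attains its maximum only at $K=V_0$. Over an algebraically closed field a stable representation is Schurian, that is, it has only scalar endomorphisms. One would like to know when, conversely, every Schurian representation is stable for some weight and so occurs in some moduli space.

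For quivers, Schofield \cite{Sch} showed that a general representation is stable as soon as it is Schurian. Hille and de la Pe\~na \cite{HP} treated the Schurian representations of tame quivers. Weist and Yusenko \cite{WY} deduced that every Schurian representation of a tame \emph{primitive} poset (a disjoint union of chains) is stable, and showed that this fails for wild primitive posets. For quadruples of subspaces see also \cite{SY}. A non-primitive poset corresponds to a quiver with relations, to which these results do not apply. Futorny and Iusenko \cite[Theorem 4.1]{FI} proved that a poset is of finite type if and only if all its indecomposable representations are positively stable; see also \cite{GY}. Their proof goes through the list of sincere representations. The case of non-primitive tame posets is posed as an open question, in the equivalent language of unitarization, in the introduction of \cite{WY}.

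In this paper we settle that case. Our main result (Theorem \ref{main}) is the following.

\medskip
\noindent\emph{A finite poset is tame if and only if all its Schurian representations are positively stable. A wild poset has a Schurian representation which is not stable for any weight, positive or not.}
\medskip

Here tame includes finite type, and the characteristic of the field is arbitrary. No classification of sincere tame posets or of their representations is needed. In finite type we recover the positive stability proved in \cite{FI}, with the coordinate vector as a weight (Corollary \ref{weights}).

The Euler form argument for quivers works for \emph{coordinate} representations, whose generators satisfy no relations inside the subspaces $V_s$. The difficulty is that Schurian representations of tame posets need not be coordinate. We show that, after redundant subspaces are removed, this happens only if the poset is a union of two garlands, and we treat such unions by a different method.

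Several tools are borrowed. The Euler form is used as in \cite{Sch,HP}, and the induction in Section \ref{sDiff} is a variant of the differentiation of Nazarova and Roiter \cite{NR}. Proposition \ref{NZgarlands} is a form of Bondarenko's description \cite{Bon} of exact posets of infinite growth; we prove the form that we need. The graphs of Section \ref{sGarlands} are the meanders of Dergachev and Kirillov \cite{DK}, and morphisms are analysed there in the manner usual for clans \cite{CB}. Similar chains of reflections appear in the work of Ostrovskyi and Rabanovich \cite{OR} on Hilbert representations.

The plan is as follows. Section \ref{sPrelim} fixes the notation and collects elementary facts. Section \ref{sEuler} proves stability in the coordinate case, and Section \ref{sGarlands} proves it for unions of two garlands. In Sections \ref{sFour} and \ref{sDiff} we show that these two cases cover all tame posets. The main theorem is proved in Section \ref{sMain} and applied to unitary representations in Section \ref{sUnitary}. Appendix \ref{app} contains a combinatorial lemma on derived posets.

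\section{Notation and preliminaries}\label{sPrelim}

The field $\F$ is algebraically closed, posets are finite, and subposets are full. We put $\dn s=\{t: t\le s\}$, $\up s=\{t:t\ge s\}$ and $S_{<s}=\dn s\setminus\{s\}$. An \emph{ideal} is a subset closed downwards, and a \emph{filter} is its complement. The disjoint union of chains of sizes $a,b,\dots$ is denoted by $(a,b,\dots)$.

A \emph{representation} $V=(V_0;V_s)_{s\in S}$ consists of a finite dimensional space $V_0$ and subspaces with $V_t\subseteq V_s$ for $t\le s$. Morphisms are linear maps respecting the subspaces, and $V$ is \emph{Schurian} if $\End V=\F$. We write
\[
n=\dim V_0,\qquad V_I=\sum_{s\in I}V_s,\qquad V_{<s}=\sum_{t<s}V_t .
\]
A subspace $K\subseteq V_0$ gives a subrepresentation $V\cap K=(K;V_s\cap K)$ and a quotient $V/K=(V_0/K;(V_s+K)/K)$, whose dimension vectors add up to that of $V$. For a filter $J$, let $E_J$ be the one-dimensional representation whose subspace at $s$ is nonzero exactly when $s\in J$.

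\begin{lem}\label{rankone}
If $V$ is Schurian, $n\ge2$, and $J$ is a filter, then $\bigcap_{s\in J}V_s=0$ or $V_{S\setminus J}=V_0$.
\end{lem}

\begin{proof}
Otherwise there is an endomorphism $V\to E_J\to V$ of rank one.
\end{proof}

\subsection{The Tits form}
For a real vector $x=(x_0;x_s)_{s\in S}$ and $I\subseteq S$ put $x(I)=\sum_{s\in I}x_s$ and $\supp x=\{s\in S:x_s\neq0\}$. The Tits form is
\[
q(x)=x_0^2+\sum_{t\le s}x_tx_s-x_0\,x(S).
\]
Its polarization $(x,y)=q(x+y)-q(x)-q(y)$ satisfies $(x,e_0)=2x_0-x(S)$ and $(x,e_s)=x(\up s)+x(\dn s)-x_0$. We use two classical results.

\begin{thm}[{Nazarova \cite{Naz}; \cite[Theorem 15.3]{Sim}}]\label{nazarova}
The following are equivalent: $S$ is tame; $q(x)\ge0$ for all $x\ge0$; $S$ contains none of
\begin{equation}\label{wild}
(1,1,1,1,1),\quad(1,1,1,2),\quad(2,2,3),\quad(1,3,4),\quad(1,2,6),\quad(N,5).
\end{equation}
Here $(N,k)$ is the disjoint union of $N=\{a<b>c<d\}$ and a chain of size $k$.
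\end{thm}

\begin{thm}[{Kleiner \cite{Kle}; \cite[Chapter 10]{Sim}}]\label{kleiner}
If a poset contains neither $(1,1,1,1)$ nor $(1,1,2)$, then each indecomposable representation is either some $E_J$ or a \emph{block}. A block is a plane with three distinct lines $Y_t$, placed at the elements of a three-element antichain $T$, and with $Y_s=\sum_{t\in T,\,t\le s}Y_t$.
\end{thm}

A \emph{garland} is a poset in which each element is incomparable with at most one other. Equivalently, it contains neither $(1,2)$ nor $(1,1,1)$, or it is an ordinal sum of \emph{layers} with one or two elements. By \eqref{wild}, in a tame poset the elements incomparable with both members of an incomparable pair form a garland. We call $S$ a \emph{union of two garlands} if it is covered by two subposets which are garlands; relations between the two are allowed. Finally, put
\[
\NZ=\{a,b<w,w'\}\sqcup\{u\}\sqcup\{u'\},
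\]
where $a,b$ are incomparable, and so are $w,w'$. The tame posets of polynomial growth are those which do not contain $\NZ$ \cite{ZN}. We take this as the definition.

Let $S$ be tame. We call $x$ \emph{isotropic} if $0\ne x\ge0$ and $q(x)=0$. Such an $x$ minimizes $q$ on the positive orthant, so
\begin{equation}\label{iso}
x(S)=2x_0,\qquad x(\up s)+x(\dn s)\ge x_0,\ \text{ with equality if }x_s>0 .
\end{equation}

\begin{lem}\label{garlandineq}
Let $x$ be isotropic and let $G\subseteq\supp x$ be a garland. Then $x(G)\le x_0$. If equality holds, then every layer of $G$ has two elements, and no element of $G$ is comparable with an element of $\supp x\setminus G$.
\end{lem}

\begin{proof}
For a layer $\{s\}$, \eqref{iso} gives $x_0\ge x(G)+x_s$. For a layer $\{s,s'\}$, adding the two equalities gives $2x_0\ge2x(G)$. This is strict if $s$ or $s'$ is comparable with an element of $\supp x\setminus G$.
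\end{proof}

\subsection{Generators and relations}
Choose complements $V_s=V_{<s}\oplus D_s$ and put $d_s=d_s(V)=\dim D_s$. The \emph{coordinate vector} of $V$ is $d=\cdn V=(n;d_s)$. The spaces of \emph{relations} are
\[
N=\ker\Big(\bigoplus_{t\in S}D_t\to V_0\Big),\qquad N_s=N\cap\bigoplus_{t\le s}D_t=N\cap\bigoplus_{t<s}D_t .
\]
Thus $d(\dn s)=\dim V_s+\dim N_s$. As in \cite{FI}, $V$ is \emph{coordinate} if all $N_s$ vanish.

For representations $X,Y$ consider the restriction map
\[
\partial:\Hom_\F(X_0,Y_0)\longrightarrow\bigoplus_s\Hom_\F(D_s(X),Y_0/Y_s).
\]
Its kernel is $\Hom(X,Y)$. Denote the dimension of its cokernel by $\eps(X,Y)$, and put $\eps(V)=\eps(V,V)$. The \emph{Euler pairing}
\[
\la X,Y\ra=\dim X_0\dim Y_0-\sum_sd_s(X)\codim Y_s=\dim\Hom(X,Y)-\eps(X,Y)
\]
is linear in the dimension vector of $Y$. Substitution gives
\begin{equation}\label{qeps}
q(d)=\dim\End V-\eps(V)+\sum_sd_s\dim N_s,
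\end{equation}
and, if $X$ and $Y$ are both coordinate,
\begin{equation}\label{symm}
\la X,Y\ra+\la Y,X\ra=(\cdn X,\cdn Y).
\end{equation}
For $X=Y=V$ the dual of the cokernel of $\partial$ is
\[
\mathcal E(V)=(N\otimes V_0^*)\cap\bigoplus_tD_t\otimes V_t^\perp .
\]
Hence, for every $I\subseteq S$,
\begin{equation}\label{lower}
\rho\in N\cap\bigoplus_{t\in I}D_t\quad\Longrightarrow\quad\rho\otimes V_I^\perp\subseteq\mathcal E(V).
\end{equation}

We call $V$ \emph{reduced} if $d_s>0$ and $V_s\ne V_0$ for all $s$. Deleting the elements which violate this gives the \emph{reduced part} of $V$. It has the same endomorphisms, the same remaining $d_s$, and the same $\eps$.

\begin{lem}\label{chains}
Let $S$ be tame and let $V$ be reduced and Schurian.
\begin{enumerate}
\item $V$ is coordinate if and only if $\eps(V)\le1$. In this case $q(d)=1-\eps(V)$.
\item Suppose that $\sum_sN_s$ has a basis $(\rho_j)$ such that each $N_s$ is spanned by a part of it, and each set $U_j=\{s:\rho_j\in N_s\}$ is a chain. Then $V$ is coordinate.
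\end{enumerate}
\end{lem}

\begin{proof}
(1) If $V$ is coordinate, use \eqref{qeps} and $q(d)\ge0$. If $N_s\neq0$, then \eqref{lower} gives $\eps(V)\ge d_s+\codim V_s\ge2$.

(2) Suppose the basis is not empty. Let $s_j$ and $m_j$ be the least and the greatest element of $U_j$. Then $m_j$ is maximal in $S$, since $U_j$ is a filter. By \eqref{lower},
\[
\eps(V)\ge\sum_j\codim V_{<s_j}\ge\sum_j\big(d(U_j)+\codim V_{m_j}\big).
\]
So \eqref{qeps} gives $0\le q(d)\le1-\sum_j\codim V_{m_j}$. Therefore there is only one $j$, the vector $d$ is isotropic, and $\codim V_m=\dim N_m=1$ for $m=m_j$. But then $d(\up m)+d(\dn m)=d_m+n>n$, contrary to \eqref{iso}.
\end{proof}

\section{Stability and the Euler pairing}\label{sEuler}

\subsection{Weights and obstructions}
In this section and the next, $K$ denotes a subspace with $0\ne K\ne V_0$. For a form $\theta\in\mathbb Z\times\mathbb Z^S$, a representation $V$ is \emph{$\theta$-stable} if $\theta$ vanishes on its dimension vector and is negative on that of every $V\cap K$. It is \emph{positively stable} if this holds for some $\theta$ with $\theta_s>0$ for all $s\in S$ \cite[Section 2]{FI}. For a subspace $M\subseteq V_0$ put
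\[
h_K(M)=\dim(K\cap M)-\frac{\dim K\,\dim M}{n}.
\]
We say that $V$ is \emph{stable} (\emph{semistable}) \emph{for the weight} $\chi\in\mathbb R^S$ if $\sum_s\chi_sh_K(V_s)<0$ (respectively $\le0$) for all $K$. These are finitely many inequalities. So $V$ is positively stable as soon as it is stable for a weight $\chi\ge0$. In particular, it is enough that its reduced part be positively stable.

If $V$ is not positively stable, then Farkas' lemma gives a nonempty finite family of subspaces $K$ and numbers $\lambda_K>0$ such that the function
\[
\deg M=\sum_K\lambda_Kh_K(M)
\]
satisfies $\deg V_s\ge0$ for all $s$. We call such a family an \emph{obstruction}. We have $\deg0=\deg V_0=0$ and
\begin{equation}\label{super}
\deg(A\cap B)+\deg(A+B)\ge\deg A+\deg B .
\end{equation}
For every representation $X$,
\begin{equation}\label{test}
\sum_sd_s(X)h_K(V_s)=\la X,V\cap K\ra-\frac{\dim K}{n}\la X,V\ra .
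\end{equation}
In particular,
\begin{equation}\label{perp}
\Hom(X,V)=0\ \text{ and }\ \la X,V\ra=0\quad\Longrightarrow\quad\sum_sd_s(X)\deg V_s\le0 .
\end{equation}

\begin{prop}\label{exceptional}
Let $V$ be a Schurian representation of any poset. If $\eps(V)\le1$, then $V$ is semistable for the weight $(d_s)$. If $\eps(V)=0$, then it is stable for $(d_s)$ and for the positive weight $(n|S|d_s+1)$.
\end{prop}

\begin{proof}
We have $\Hom(V,V\cap K)=0$, so $\la V,V\cap K\ra\le0$. By \eqref{test},
\[
\sum_s d_sh_K(V_s)\le-(1-\eps(V))\dim K/n.
\]
For the last claim use $h_K(V_s)<\dim K$.
\end{proof}

\begin{lem}\label{obstr}
Let $V$ be Schurian, and let $K$ be a member of an obstruction for $V$.
\begin{enumerate}
\item If $\eps(V)=1$, then $\la V,V\cap K\ra=0$, and $\deg V_s=0$ whenever $d_s>0$.
\item $\la V/K,V\ra\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{test}, $\sum_sd_s\deg V_s=\sum_{K'}\lambda_{K'}\la V,V\cap K'\ra$. The terms on the left are nonnegative, and those on the right are nonpositive.

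(2) Put $X=V/K$. Then $\Hom(X,V)=0$. Choose a linear section $X_0\to V_0$. It maps $D_s(X)$ into $V_s+K$, and so defines an element of $\bigoplus_s\Hom_\F(D_s(X),K/(K\cap V_s))$. If $\eps(X,V\cap K)$ were zero, we could correct the section by a map $X_0\to K$ and obtain a nonzero morphism $X\to V$. So $\la X,V\cap K\ra<0$, while $\la X,V\cap K'\ra\le0$ for all $K'$. If $\la X,V\ra=0$, then \eqref{test} gives $\sum_sd_s(X)\deg V_s<0$, which is impossible.
\end{proof}

\subsection{Coordinate representations}

\begin{prop}\label{coordinate}
Let $S$ be tame and not a union of two garlands. Then every reduced coordinate Schurian representation $V$ is positively stable.
\end{prop}

\begin{proof}
By Lemma \ref{chains} and Proposition \ref{exceptional} we may assume that $\eps(V)=1$. Then $d$ is isotropic with full support. Hence $(d,\cdot)=0$, and $q\ge0$ on the whole space.

If $t,u$ are incomparable, then their common upper bounds form a garland, and so do their common lower bounds. Indeed, otherwise take $x_t=x_u=-1$, put the values $1,1,1$ on a copy of $(1,1,1)$ or $1,\frac23,\frac23$ on a copy of $(1,2)$, and put $0$ elsewhere. This gives $q(x)=-1$ or $q(x)=-\frac13$.

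\emph{Step 1.} Let $T$ be an antichain with $|T|\ge2$ whose set $U$ of common upper bounds is not empty. Let $I$ be the ideal generated by $T$. We claim that
\begin{equation}\label{biclique}
d(I)+d(U)<n .
\end{equation}
If $U$ is a chain, apply \eqref{iso} to its least element. Otherwise $I$ and $U$ are garlands, and hence so is $G=I\cup U$. By Lemma \ref{garlandineq}, either $d(G)<n$, or $S\setminus G$ is incomparable with $G$. In the second case $S\setminus G$ is a garland, contrary to the hypothesis.

\emph{Step 2. Incomparable elements $t,u$ with a common upper bound have no common lower bound.} Take $T=\{t,u\}$, and suppose that the garland $L=\dn t\cap\dn u$ is not empty. By \eqref{iso},
\[
d(\up t\cup\up u)=2n-d(I)-d(L)-d(U).
\]
Choose $r\in L$ with $d_r$ maximal. Then
\[
n=d(\up r)+d(\dn r)\ge d(\up t\cup\up u)+d(L)=2n-d(I)-d(U),
\]
which contradicts \eqref{biclique}.

\emph{Step 3.} Suppose that $K$ belongs to an obstruction, and put $X=V/K$. Since $d(S)=2n$,
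\[
f(Y):=\la V,Y\ra=\sum_sd_s\dim Y_s-n\dim Y_0 .
\]
By Lemma \ref{obstr}(1) and additivity, $f(X)=0$, and $f(X\cap M)\le0$ for every subspace $M\subseteq X_0$.

We claim that $X$ is coordinate. If not, take a minimal $s$ with $N_s(X)\ne0$. By Step 2, the maximal elements $t$ of $S_{<s}$ have disjoint ideals $\dn t$, so the sum of the corresponding $X_t$ is not direct. Choose a relation $\sum_{t\in T}\xi_t=0$ among them, with $0\ne\xi_t\in X_t$ and $T$ minimal. The span $M$ of the $\xi_t$ has dimension $|T|-1$. Moreover $\dim(M\cap X_u)\ge|T\cap\dn u|$, except for $u\in U$, where the bound is smaller by one. Using \eqref{iso} and the disjointness of the ideals, we get
\[
f(X\cap M)\ge\sum_{t\in T}d(\up t)-d(U)-n(|T|-1)=n-d(I)-d(U)>0,
\]
a contradiction.

So $X$ is coordinate, and \eqref{symm} gives $\la X,V\ra=-f(X)=0$. This contradicts Lemma \ref{obstr}(2).
\end{proof}

\section{Stability for unions of two garlands}\label{sGarlands}

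\begin{thm}\label{garlands}
Every Schurian representation $V$ of a union of two garlands is positively stable.
\end{thm}

The proof occupies this section. Assume that $V$ has an obstruction.

\subsection{The two flags}
Consider one of the garlands. For each layer whose two subspaces $A,B$ are not nested, take $A\cap B$ and $A+B$. Together with $0$, $V_0$ and the remaining subspaces of the garland, they form a flag
\[
0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k=V_0,\qquad f_i=\dim F_i .
\]
The $i$th step is \emph{split} if $F_{i-1}=A_i\cap B_i$ and $F_i=A_i+B_i$ for such a layer. We then put $a_i=\dim A_i/F_{i-1}$ and $b_i=\dim B_i/F_{i-1}$, choosing the names so that $a_i\ge b_i$. The other steps are \emph{plain}, of size $p_i=f_i-f_{i-1}$. We have
\begin{equation}\label{known}
\deg A_i\ge0,\qquad\deg B_i\ge0,\qquad\deg F_i\ge0\ \text{ if $F_i$ bounds no split step},
\end{equation}
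because these subspaces are among $0$, $V_0$ and the $V_s$.

From now on we regard $V$ as a Schurian representation of the \emph{disjoint} union $\widetilde S$ of two garlands, whose elements are the symbols $F_0,\dots,F_k,A_i,B_i$. Call a representation $X$ of $\widetilde S$ \emph{graded} if it is coordinate and equals $X_0$ at the top of both garlands. Then $X_0=\bigoplus D_s(X)$, where $s$ runs over either garland. The maps $X_0\to Y_0$ which respect the $j$th garland form a space of dimension $g^j(X,Y)=\sum d_s(X)\dim Y_s$, summed over that garland, and
\begin{equation}\label{graded}
\la X,Y\ra=g^1(X,Y)+g^2(X,Y)-\dim X_0\dim Y_0 .
\end{equation}
The representation $V$ is graded. Summing over the steps of both flags, we get
\begin{equation}\label{squares}
1-\eps(V)=\la V,V\ra=\tfrac12\sum_{\text{plain}}p_i^2+\tfrac12\sum_{\text{split}}(a_i-b_i)^2 .
\end{equation}
So $\eps(V)\in\{0,1\}$.

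\subsection{The case without plain steps}
Here $d=\cdn V$ is supported on the $A_i$ and $B_i$. If $\eps(V)=0$, then Proposition \ref{exceptional} contradicts \eqref{known}.

Let $\eps(V)=1$. Then $a_i=b_i$ for all steps, so $(d,\cdot)=0$ on $\widetilde S$. The proof of Lemma \ref{obstr}(1) shows that $\deg A_i=\deg B_i=0$, and that $\la V,V\cap K\ra=0$ for each $K$ in the obstruction. Put $\varphi_i=\deg F_i$ and
\[
c_i(K)=h_K(F_{i-1})+h_K(F_i)-h_K(A_i)-h_K(B_i)\ge0 .
\]
Then $\sum_K\lambda_Kc_i(K)=\varphi_{i-1}+\varphi_i$.

In $X=V/K$, replace the subspace at each $F_{i-1}$ by $X_{A_i}\cap X_{B_i}$. This gives a graded representation $X^+$, whose coordinate at $F_{i-1}$ is $c_i(K)$. The projection $V_0\to X_0$ is a morphism $V\to X^+$, so $\Hom(X^+,V)=0$. Since $d$ vanishes at the $F_i$, we have $\la V,X^+\ra=\la V,X\ra=0$. Hence $\la X^+,V\ra=0$ by \eqref{symm}. Now \eqref{perp} gives $\sum_ic_i(K)\varphi_{i-1}\le0$, summed over both flags. Multiply by $\lambda_K$ and add. As $\varphi_0=\varphi_k=0$, we get
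\[
0\ge\sum_i(\varphi_{i-1}+\varphi_i)\varphi_{i-1}=\tfrac12\sum_i(\varphi_{i-1}+\varphi_i)^2 .
\]
So all $\varphi_i$ and all $c_i(K)$ vanish. Then our family is an obstruction over $\widetilde S$, and $\la V/K,V\ra=\la X^+,V\ra=0$. This contradicts Lemma \ref{obstr}(2).

\subsection{Meanders}
Assume now that there is a plain step. By \eqref{squares}, $\eps(V)=0$, all $p_i=1$, and all $a_i-b_i\le1$. Let $\mathcal Y$ be the irreducible variety of all representations on $V_0$ which are conjugate to $V$ on each garland separately. By \eqref{graded}, $\dim\mathcal Y=n^2-\la V,V\ra=n^2-1$. So the orbit of $V$ is dense in $\mathcal Y$.

Let $P=\frac12\mathbb Z\cap[1,n]$. The first flag divides $P$ into \emph{cuts} $f_i+\frac12$, where $0<i<k$, and \emph{segments} $P\cap[f_{i-1}+1,f_i]$. Let $\sigma$ be the reflection of each split segment in its centre. It is undefined at cuts and on plain segments, which are single points. The second flag gives cuts, segments and reflections $\tau$ in the same way, after $P$ is reversed by $p\mapsto n+1-p$.

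A \emph{strand} is a connected component of the graph on $P$ with edges $\{p,\sigma p\}$ and $\{p,\tau p\}$. It consists of integers only, or of non-integers only. It is a cycle or a path. A path has two ends. Each end is either \emph{free}, where a reflection is undefined, or a \emph{centre}, where a reflection has a fixed point.

Fix $\omega\in\F\setminus\{0,1\}$. For a union of strands $\Gamma$, define a graded representation $M(\Gamma)$ with basis $(v_p)_{p\in\Gamma}$ as follows. On the first garland, put
\[
F_i=\spa\{v_p:p\le f_i+\tfrac12\},
\]
\[
A_i=F_{i-1}+\spa\{v_p+v_{\sigma p}\},\qquad B_i=F_{i-1}+\spa\{v_p+\omega v_{\sigma p}\},
\]
where $p<\sigma p$ runs over the points of $\Gamma$ in the $i$th segment. If the centre $p$ of this segment is in $\Gamma$, add $v_p$ to $A_i$. The second garland is defined by the mirror image of this rule. Note that $X=M(\{1,\dots,n\})$ is a point of $\mathcal Y$.

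\begin{lem}\label{strands}
Let $\Gamma,\Gamma'$ be disjoint unions of strands, with $\Gamma'\subseteq\mathbb Z$. Then $\la M(\Gamma),M(\Gamma')\ra=0$. If one of them is a single strand with a free end, then also $\Hom(M(\Gamma),M(\Gamma'))=0$.
\end{lem}

\begin{proof}
We claim that $g^1(M(\Gamma),M(\Gamma'))$ is the number of pairs $(p,p')\in\Gamma\times\Gamma'$ with $p'<p$. Only pairs within one split segment need to be checked. Let $\alpha,\beta$ and $\alpha',\beta'$ be the dimensions which $\Gamma$ and $\Gamma'$ contribute to $A_i,B_i$. At most one of the two sets contains the centre, so $\alpha\alpha'+\beta\beta'=\frac12(\alpha+\beta)(\alpha'+\beta')$. By symmetry under $\sigma$, this is the number of pairs with $p'<p$ in the segment. In the same way $g^2$ counts the pairs with $p'>p$. The first assertion follows from \eqref{graded}.

Let $\phi\ne0$ be a morphism, with matrix entries $\phi(p',p)$. Let $\Omega$ be the set of positions of those nonzero entries for which $|p'-p|$ is maximal. Take $(p',p)\in\Omega$ with $p'>p$. Since $\phi$ respects the first flag, $p$ and $p'$ lie in one segment, which is split. The component
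\[
\spa\{v_p,v_{\sigma p}\}\to\spa\{v_{p'},v_{\sigma p'}\}
\]
of $\phi$ respects the parts of $A_i$ and $B_i$ in these spaces. We claim that $\phi(\sigma p',\sigma p)\ne0$.

If $p$ is the centre, then $v_p$ goes to a multiple of $v_{p'}+v_{\sigma p'}$. If $p'$ is the centre, then the component kills the $B_i$-vector. The claim follows in both cases. Otherwise the component has eigenvectors $(1,1)$ and $(1,\omega)$, so its matrix is
\[
\begin{pmatrix}\mu&\nu\\-\omega\nu&\mu+(1+\omega)\nu\end{pmatrix}.
\]
If $p,p'$ lie on opposite sides of the centre, our two entries are the off-diagonal ones, and these vanish together. If they lie on the same side, then $\nu=0$ by the maximality of $|p'-p|$, and our two entries are equal. This proves the claim.

Thus $\sigma$ maps $\Omega^+=\Omega\cap\{p'>p\}$ injectively to $\Omega^-=\Omega\cap\{p'<p\}$. Likewise $\tau$ maps $\Omega^-$ injectively to $\Omega^+$. Both maps are therefore bijective. So $\sigma$ and $\tau$ are defined on all of $\Omega$ and preserve it. Hence both $\Gamma$ and $\Gamma'$ contain a strand without a free end.
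\end{proof}

\begin{lem}\label{connected}
The integers $1,\dots,n$ form one strand. A strand which contains a cut has a centre as its other end.
\end{lem}

\begin{proof}
Let $\Gamma_1$ be the strand of a plain segment, and let $\Gamma_2$ consist of the other integers. Suppose that $\Gamma_2\ne\emptyset$. Then $X=X^1\oplus X^2$, where $X^j=M(\Gamma_j)$ has dimension $n_j$. By Lemma \ref{strands}, morphisms and Euler pairings between the two summands vanish in both directions.

Consider the irreducible variety of pairs consisting of a decomposition of $V_0$ into summands of dimensions $n_1,n_2$, and of representations on these summands which are isomorphic to $X^1,X^2$ on each garland separately. Its dimension is
\[
2n_1n_2+\sum_j\big(n_j^2-\la X^j,X^j\ra\big)=n^2-\la X,X\ra=\dim\mathcal Y .
\]
Taking direct sums maps it to $\mathcal Y$. The decomposition $X=X^1\oplus X^2$ is an isolated point of its fibre, because it is given by a central idempotent of $\End X$. So the map is dominant, and $V$ is decomposable. This contradiction proves the first assertion.

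Let $\Gamma$ be a strand which contains a cut and no centre. The points of $\Gamma$ between an integer $j$ and $\sigma j$ are permuted by $\sigma$ without fixed points, and the same holds for $\tau$. So the parity of $|\{p\in\Gamma:p<j\}|$ is constant along the strand $\{1,\dots,n\}$. But it changes at every point of $\Gamma$, a contradiction.
\end{proof}

\subsection{End of the proof}
Let $F_i$, $0<i<k$, be a member of either flag. Let $\Gamma$ be the strand of the corresponding cut, and put $E=M(\Gamma)$. By Lemma \ref{connected}, the coordinate of $E$ is $1$ at $F_i$ and $0$ at all other members of the two flags. By Lemma \ref{strands}, $\la E,X\ra=0$ and $\Hom(E,X)=0$. The second condition is open in $\mathcal Y$, so both hold for $V$. Now \eqref{perp} and \eqref{known} give $\deg F_i\le0$.

For a split step, \eqref{super} gives $\deg F_{i-1}+\deg F_i\ge0$, so both degrees vanish. With \eqref{known}, this shows that all subspaces indexed by $\widetilde S$ have nonnegative degree. But $\eps(V)=0$, and we contradict Proposition \ref{exceptional}. Theorem \ref{garlands} is proved. \qed

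\section{Antichains with four elements}\label{sFour}

Let $S$ be tame, and let $B=\{1,2,3,4\}$ be an antichain. By \eqref{wild},
\begin{equation}\label{two}
\text{every element outside $B$ is comparable with at least two elements of $B$.}
\end{equation}
Such an element is \emph{upper} or \emph{lower}, according as it lies above or below these elements. Let $U_{ij}$ and $L_{ij}$ be the sets of upper and of lower elements which are comparable with $i,j$ only. If $S$ does not contain $\NZ$, all these sets are chains.

\subsection{A splitting lemma}
We use standard facts on quadruples of subspaces, viewed as representations of the quiver $\widetilde D_4$ \cite[Section 3.6]{Rin}. An indecomposable quadruple $W$ is preprojective, regular or preinjective according as $\sum\dim W_i-2\dim W_0$ is negative, zero or positive. For $\{i,j,k,l\}=B$, the quadruples $E_{\{i,j\}}$ and $E_{\{k,l\}}$ are the simple objects of a tube, denoted by $ij|kl$. There are no nonzero morphisms from right to left in the order preprojective, regular, preinjective, and none between different tubes. Hence, for indecomposable $W$:
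\begin{itemize}
\item $W_i\cap W_j=0$ unless $W$ is preinjective or lies in $ij|kl$;
\item $W_i+W_j=W_0$ unless $W$ is preprojective or lies in $ij|kl$;
\item triple intersections vanish unless $W$ is preinjective, and triple sums equal $W_0$ unless $W$ is preprojective.
\end{itemize}

\begin{lem}\label{split}
Let $V$ be indecomposable, with $0\ne V_s\ne V_0$ for all $s$, and let $B$ have an upper element. Let $\Theta$ be a set of tubes of the form $ij|kl$ such that $U_{ij}=\emptyset$ if $ij|kl\notin\Theta$, and $L_{ij}$ is a chain if $ij|kl\in\Theta$. Then every indecomposable summand of $V|_B$ is preprojective or lies in a tube from $\Theta$. Every lower element belongs to some $L_{ij}$ with $ij|kl\in\Theta$.
\end{lem}

\begin{proof}
Write $V|_B=W^+\oplus W^-$, where $W^+$ collects the summands named in the lemma. Let $Q\subseteq W^-$ be the preinjective part. For upper $s$ we have $V_s\supseteq W^-_0$; in particular $W^+\ne0$. For lower $s$ we have $V_s\subseteq W_0^-$, unless $s\in L_{ij}$ with $ij|kl\in\Theta$. In that case
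\[
V_s\subseteq(W^+_i\cap W^+_j)\oplus(Q_i\cap Q_j).
\]
As $L_{ij}$ is a chain, there is a linear map $\phi_{ij}:W^+_i\cap W^+_j\to Q_i\cap Q_j$ such that each $V_s$, $s\in L_{ij}$, is the sum of its intersections with $Q_0$ and with the graph of $\phi_{ij}$.

Together the $\phi_{ij}$ form a morphism to $Q$ from $\bigoplus E_{\{i,j\}}\otimes(W_i^+\cap W_j^+)$, which is the regular socle of the regular part of $W^+$. The quotient of $W^+$ by this socle has no preinjective summand, so it has no extensions by $Q$. Hence the morphism extends to $\phi:W^+\to Q$. Every $V_s$ is compatible with the decomposition of $V_0$ into the graph of $\phi$ and $W_0^-$. So $W^-=0$, and both assertions follow.
\end{proof}

Passing to annihilators gives a dual lemma, with upper and lower, and preprojective and preinjective, interchanged.

\subsection{Posets containing $\NZ$}

\begin{prop}\label{NZgarlands}
Let $S$ be tame and contain $\NZ$. If $S$ has an indecomposable representation with $0\ne V_s\ne V_0$ for all $s$, then $S$ is a union of two garlands.
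\end{prop}

\begin{proof}
Consider antichains divided into two pairs, $\{1,2\}$ and $\{3,4\}$. A \emph{move up} replaces $\{1,2\}$ by an incomparable pair from $U_{12}$, or $\{3,4\}$ by one from $U_{34}$. A copy of $\NZ$ is such a move. Prolong it in both directions to a maximal sequence of moves $B_0,\dots,B_r$.

For $B_0$ the sets $L_{12}$ and $L_{34}$ are chains, and one of $U_{12},U_{34}$, say $U_{12}$, contains an incomparable pair $w,w'$. Then $U_{13}=\emptyset$, because for $y\in U_{13}$ the set $\{w,w',4,3,y\}$ is a copy of $(1,1,1,2)$. Similarly $U_{14}=U_{23}=U_{24}=\emptyset$. By Lemma \ref{split} with $\Theta=\{12|34\}$, all lower elements of $B_0$ lie in the chains $L_{12},L_{34}$. Dually, all upper elements of $B_r$ lie in its two chains $U_{12},U_{34}$.

Any other element outside the $B_j$ is upper for $B_{j-1}$ and lower for $B_j$, for some $j$. It is then incomparable with the pair common to $B_{j-1}$ and $B_j$. By \eqref{two} it lies above the old pair and below the new one. For fixed $j$ such elements form a garland. Now take the successive first pairs, the elements between them, the chain $L_{12}$ of $B_0$ and the chain $U_{12}$ of $B_r$. This is an ordinal sum of garlands, hence a garland. The second pairs give another one, and the two cover $S$.
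\end{proof}

\subsection{Posets not containing $\NZ$}

\begin{prop}\label{terminal}
Let $S\ne\emptyset$ be tame and not contain $\NZ$, and let $V$ be reduced and Schurian. Suppose that every maximal element $m$ lies in a four-element antichain $T_m\cup\{m\}$ with $\bigcap_{t\in T_m}V_t=0$. Then $V$ is coordinate.
\end{prop}

\begin{proof}
The antichains of maximum size form a lattice \cite{Dil}. Its greatest element contains every maximal element of $S$. So the maximal elements form an antichain $A=\{1,2,3,4\}$.

\emph{Case 1: $T_m=A\setminus\{m\}$ for all $m$.} Since all $V_s\ne0$, every non-maximal element lies in one of the chains $L_{ij}$ of $A$. These chains are mutually incomparable. So $N_s=0$ for $s\notin A$. By Lemma \ref{chains}(2) it is enough to show that $N_1,\dots,N_4$ are linearly independent.

Suppose that $\sum\rho_i=0$, with $\rho_i\in N_i$ not all zero. Write $\rho_i=\sum_j\rho_{ij}$, with $\rho_{ij}$ supported on $L_{ij}$. Then $\rho_{ij}=-\rho_{ji}$. A nonzero relation cannot be supported on a chain. So the graph on $A$ with edges $\{ij:\rho_{ij}\ne0\}$ has no vertex of degree one, and it contains a cycle.

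If the cycle is the triangle $123$, choose $r_{ij}\in L_{ij}$ on its edges. By \eqref{two}, applied to $\{r_{12},r_{13},r_{23},4\}$, there are no other non-maximal elements. The images of $\rho_{12},\rho_{13},\rho_{23}$ in $V_0$ then span one line, which lies in every $V_s$ with $s\ne4$. This contradicts Lemma \ref{rankone}. If the cycle has length four, the four $r_{ij}$ form an antichain, and again there are no other non-maximal elements. We obtain a line lying in all $V_s$, and the same contradiction.

\emph{Case 2: $T:=T_4\ne\{1,2,3\}$.} Let $B\ne A$ be any four-element antichain containing $4$. Then $B\cap A=\{4\}$, since $|B\cap A|=3$ violates \eqref{two} and $|B\cap A|=2$ gives $\NZ$. So $1,2,3$ are upper elements for $B$.

We claim that $B$ has no lower elements. Otherwise Lemma \ref{split} and its dual apply, with $\Theta$ the set of all three tubes. They show that $V|_B$ is a sum of three parts, one from each tube. The subspace of a lower element lies in one part, and that of an upper element contains two parts. So $V$ decomposes accordingly, and only one tube occurs, say $rr'|r''4$. Since $V_1,V_2,V_3\ne V_0$, the elements $1,2,3$ all lie in $U_{rr'}$. But this set is a chain.

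Thus $B$ is the set of minimal elements of $S$. It follows that $4$ is isolated, and that $T$ and $\{1,2,3\}$ are the only three-element antichains of $S^0=S\setminus\{4\}$. In particular $T_i=A\setminus\{i\}$ for $i\le3$, so
\begin{equation}\label{triple}
V_i\cap V_j\cap V_4=0\qquad(1\le i<j\le3).
\end{equation}
By \eqref{two}, every non-maximal element of $S^0$ is below two of $1,2,3$, and every non-minimal one is above two elements of $T$.

By Theorem \ref{kleiner}, $V|_{S^0}$ is a direct sum of representations $E_J$ and blocks. Choose the $D_s$ compatibly with this decomposition. The summand $E_{S^0}$ does not occur, because $\bigcap_TV_t=0$. So a summand $Y$ which is not coordinate is either $E_J$ with $J=\up t\cup\up u$ for incomparable $t,u$, or a block on $T$. It contributes one relation. This relation belongs to $N_s$ exactly for $s$ in the set $U$ of common upper bounds of $\{t,u\}$, respectively of $T$. By Lemma \ref{chains}(2), it is enough to show that $|U|\le1$. If $|U|\ge2$, then $U$ contains two of the elements $1,2,3$, say $i$ and $j$.

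Let $Y=E_J$ and put $I=S^0\setminus J$. We claim that two elements $i',j'\in J\cap A$ lie above all of $I$. If $\{t,u\}\subset T$, then $I$ consists of the third element of $T$, and any two maximal elements above it will do. Otherwise no element of $S^0$ is incomparable with both $t$ and $u$. Then $I\subseteq\dn t\cup\dn u$, and $i,j$ will do. Now $V_{i'}\cap V_{j'}\supseteq V_I\oplus Y_0$, while $V_I+V_4=V_0$ by Lemma \ref{rankone}. This contradicts \eqref{triple}.

Let $Y$ be a block on $T$. Then $V_T\subseteq V_i\cap V_j$, so $V_T\cap V_4=0$. Choose a linear map $V_0\to Y_0$ which vanishes on $V_4$ and agrees on $V_T$ with the projection to the summand $Y$. It is an endomorphism of $V$, since $Y_0\subseteq V_s$ for all $s\in S^0\setminus T$. Its image is $Y_0$, which is neither $0$ nor $V_0$. This is a contradiction.
\end{proof}

\section{Differentiation and coordinate representations}\label{sDiff}

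\begin{thm}\label{polygrowth}
Let $S$ be tame and not contain $\NZ$. Then $\eps(V)\le1$ for every Schurian representation $V$. Equivalently, the reduced part of $V$ is coordinate.
\end{thm}

The equivalence is Lemma \ref{chains}(1). We prove the theorem for all $S$ at once, by induction on $n$. The case $n=1$ is clear. So let $V$ be reduced and Schurian, with $n\ge2$.

\subsection{The derived representation}
For a maximal element $m$ put $I=S_{<m}$ and $C=S\setminus\dn m$. Theorem \ref{kleiner} applies to $C$, and $V/V_m$ is a representation of $C$. Suppose that $V/V_m$ has a summand which is a block on an antichain $T$, or is $E_J$ where $J$ has a set $T$ of three minimal elements. Then the $V_s$ with $s\notin\bigcup_{t\in T}\up t$ do not span $V_0$, so $\bigcap_TV_t=0$ by Lemma \ref{rankone}. If this happens for every $m$, we are done by Proposition \ref{terminal}.

Otherwise fix an $m$ for which all summands of $V/V_m$ are $E_J$, where $J$ has at most two minimal elements. By Lemma \ref{rankone}, each such $J$ has exactly two minimal elements $s,t$, and $V_s\cap V_t=0$. In particular $s,t$ have no common lower bound. Let $\Pi$ be the set of pairs $\pi=\{s,t\}$ which occur. The \emph{derived poset} is $S'=(S\setminus\{m\})\cup\Pi$. It is ordered by inclusion of the ideals $\bar y\subseteq S$, where $\bar u=\dn u$ for $u\in S\setminus\{m\}$, and $\bar\pi=\dn s\cup\dn t$. By Lemma \ref{derived}, $S'$ is tame and does not contain $\NZ$. Define a representation $V'$ of $S'$ by
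\[
V'_0=V_m,\qquad V'_y=V_{\bar y}\cap V_m .
\]
We use primes for the data attached to $V'$.

Write $V_0/V_m=\bigoplus_\pi Z_\pi$, where $Z_\pi$ collects the summands of type $\pi=\{s,t\}$. Choose linear lifts $z\mapsto z_s\in V_s$ and $z\mapsto z_t\in V_t$ of $Z_\pi$, and put $\xi_\pi(z)=z_s-z_t\in V_m$. For an ideal $R$ of $S\setminus\{m\}$, the space $V_R$ is spanned by the $V'_u$ and the lifts $z_u$ with $u\in R$. Hence
\[
V_R\cap V_m=\sum_{u\in R}V'_u+\sum_{\pi\subseteq R}\xi_\pi(Z_\pi).
\]
This gives $V'_{<u}=V_{<u}\cap V_m$ and $V'_\pi=V'_{<\pi}+\xi_\pi(Z_\pi)$.

Suppose that $\xi_\pi(z)\in V'_{<\pi}$. Then $z_s-z_t=a+b$, where $a\in V_s$ and $b\in V_t$ have no component in $Z_\pi$. So $z_s-a\in V_s\cap V_t=0$, and $z=0$. Therefore we may choose
\[
D'_\pi=\xi_\pi(Z_\pi)\cong Z_\pi,\qquad D_u=D'_u\oplus\bigoplus_{\pi\ni u}\{z_u:z\in Z_\pi\}\quad(u\ne m).
\]
In a relation among the $D_u$ with $u\ne m$, the lifts $z_s$ and $z_t$ occur only through their difference. This identifies each $N_u$ with the space of relations of $V'$ supported on $S'_{<u}$. For $u=m$ we put $S'_{<m}=I$ and $V'_{<m}=V_{<m}$. Note that
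\begin{equation}\label{proper}
V'_{<u}\ne V'_0\qquad\text{for all }u\in S .
\end{equation}
For $u=m$ this says that $d_m>0$. For $u\ne m$, the inequality $d_u>0$ means that $d'_u>0$, or that $d'_\pi>0$ for some $\pi\ni u$.

Every endomorphism $\phi$ of $V'$ extends to $V$. Indeed, write $\phi(\xi_\pi(z))=a-b$, with $a\in V_s$ and $b\in V_t$ depending linearly on $z$. Put $\phi(z_t)=b$; then $\phi(z_s)=a$. So $V'$ is Schurian. Since $n'=\dim V_m<n$, the induction hypothesis gives $\eps(V')\le1$.

\subsection{The induction step}
Suppose that the filter $U=\{u:N_u\ne0\}$ is not empty. We shall find $\NZ$ in $S$.

Apply \eqref{lower} to $V'$, and use \eqref{proper}. We find that $\eps(V')=1$, and that there are a single relation $\rho$ and a single hyperplane $H\subset V'_0$ with
\[
N_u=\F\rho,\qquad V'_{<u}=H\qquad(u\in U).
\]
By Lemma \ref{chains}(2), $U$ contains incomparable elements $w,w'$. Let $R$ be the ideal of $S$ generated by the support of $\rho$, and put $R'=\{y\in S':\bar y\subseteq R\}$. Then $R'\subseteq S'_{<u}$ for $u\in U$, and $V'_{R'}=H$, again by \eqref{lower}.

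Let $\delta'$ be the coordinate vector of the reduced part of $V'$, extended by zero. It is isotropic by Lemma \ref{chains}(1). It agrees with $d'$ on each $S'_{<u}$, by \eqref{proper}. Since the generators over $R'$, and over $S'_{<u}$, span $H$ with one relation,
\begin{equation}\label{nprime}
\delta'(R')=\delta'(S'_{<u})=n'\qquad(u\in U).
\end{equation}
Let $\delta$ be the vector on $S$ attached to $\delta'$ by \eqref{integral}. Its coordinate $\delta_m=n'-\delta'(I)$ is $0$ if $m\in U$, and is $d_m$ otherwise. So $\delta\ge0$, and $\delta$ is isotropic by Lemma \ref{derived}(1).

We have $\delta(U)=0$. For $m$ this was just seen. Let $u\in U\setminus\{m\}$, and let $y$ be $u$ or a pair containing $u$. Then $V'_{<y}\supseteq H$, so $d'_y=0$ or $V'_y=V'_0$. In both cases $\delta'_y=0$.

Next, every pair in $\supp\delta'$ meets $R$. Indeed, if there is such a pair, then $\delta_m>0$ by Lemma \ref{derived}(2), so $m\notin U$. Hence the support of $\rho$ in $S'$ contains some $y\notin I$. By the same lemma, every pair in $\supp\delta'$ meets $\bar y\subseteq R$. With \eqref{nprime} we obtain, for $u\in U$,
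\[
\delta(R)=\delta'(R')+\delta'(\Pi)=\delta_0,\qquad
\delta(\dn u)\le\delta'(S'_{<u})+\delta'(\Pi)=\delta_0 .
\]
As $R\subseteq\dn u$, the set $J=\supp\delta\setminus R$ does not meet $\dn w$ or $\dn w'$. It does not meet $U$ either. So $J$ is incomparable with $w$ and $w'$, and hence is a garland. By \eqref{iso}, $\delta(J)=\delta_0$. By Lemma \ref{garlandineq}, $J$ contains an incomparable pair, which is incomparable with all of $R\cap\supp\delta$.

Finally, the support of $\rho$ in $S$ lies in $R\cap\supp\delta$ and is not a chain. So it contains incomparable elements $a,b$, and these lie below $w$ and $w'$. Together with the pair from $J$ they form $\NZ$. This contradiction proves Theorem \ref{polygrowth}. \qed

\section{Stability and posets of tame type}\label{sMain}

\begin{thm}\label{main}
For a finite poset $S$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $S$ is of tame (possibly finite) representation type.
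\item[(b)] Every Schurian representation of $S$ is positively stable.
\item[(c)] Every Schurian representation of $S$ is $\theta$-stable for some form $\theta$.
\end{itemize}
\end{thm}

The implication (b)$\Rightarrow$(c) is trivial.

\subsection{Proof of (a)$\Rightarrow$(b)}
We may assume that $V$ is reduced. If $S$ is a union of two garlands, apply Theorem \ref{garlands}. Otherwise $S$ does not contain $\NZ$, by Proposition \ref{NZgarlands}. Then $V$ is coordinate by Theorem \ref{polygrowth}, and positively stable by Proposition \ref{coordinate}. \qed

\subsection{Proof of (c)$\Rightarrow$(a)}
Let $S$ contain a poset $P$ from \eqref{wild}. Removing the top element $w$ of a longest chain component of $P$ leaves one of the critical posets
\[
P^0=(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad(N,4).
\]
Each of these has an infinite family of Schurian representations $X$ with no nonzero morphisms between distinct members, and with $X_s\neq X_0$ for all $s$. These are the simple objects of the homogeneous tubes, and their common dimension vector is the minimal imaginary root; see \cite[Section 4.3]{Rin} and \cite[Chapter 15]{Sim}.

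In each member choose a vector $\eta\notin X_{<w}$. By the pigeonhole principle there are four members $X^1,\dots,X^4$, with vectors $\eta_1,\dots,\eta_4$, such that for every $I\subseteq P^0$ neither $\dim X^i_I$ nor the truth of $\eta_i\in X^i_I$ depends on $i$. Define
\[
V|_{P^0}=X^1\oplus\dots\oplus X^4,\qquad V_w=V_{<w}+\spa\{\eta_1+\eta_2,\ \eta_2+\eta_3+\eta_4\}.
\]
For $s\in S\setminus P$ put $V_s=V_{P\cap\dn s}$.

An endomorphism of $V$ acts on $X^i$ by a scalar $c_i$. Since it preserves $V_w$, we have $c_1=c_2$ and $c_2=c_3=c_4$. So $V$ is Schurian. Let $K=X^1_0\oplus X^2_0$. By the choice of the $X^i$, we have $\dim(K\cap V_I)=\frac12\dim V_I$ for every ideal $I$ of $P$. Thus the dimension vector of $V\cap K$ is half that of $V$, and $V$ is not $\theta$-stable for any $\theta$. \qed

\subsection{The weights}

\begin{cor}\label{weights}
Let $V$ be a Schurian representation of $S$, with $\cdn V=(n;d_s)$.
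\begin{enumerate}
\item If $S$ is tame of polynomial growth, then $V$ is semistable for the weight $(d_s)$, and is stable for positive weights arbitrarily close to it.
\item If $S$ is of finite type, then $V$ is stable for $(d_s)$ and for $(n|S|d_s+1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Semistability follows from Theorem \ref{polygrowth} and Proposition \ref{exceptional}. Adding a small multiple of a weight given by Theorem \ref{main} proves (1). In finite type $q$ is positive on nonzero vectors $x\ge0$ \cite[Theorem 10.1]{Sim}. So $\eps(V)=0$ by Lemma \ref{chains}(1), and Proposition \ref{exceptional} proves (2).
\end{proof}

In finite type all indecomposable representations are Schurian. So (2) contains the implication (a)$\Rightarrow$(c) of \cite[Theorem 4.1]{FI}. For posets containing $\NZ$ our proof shows that a weight exists, but gives no closed formula for it.

\begin{rem}
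The implication (a)$\Rightarrow$(b) holds over any field, if tameness is defined by \eqref{wild}. Indeed, the condition $\End V=\F$ survives extension of scalars, and stability over the algebraic closure implies stability over $\F$.
\end{rem}

\section{Unitary representations of tame posets}\label{sUnitary}

Let $\F=\mathbb C$. A representation $V$ is \emph{unitarizable} with a positive weight $\chi$ if $V_0$ has an inner product for which the orthogonal projections $P_s$ onto the $V_s$ satisfy
\[
\sum_{s\in S}\chi_sP_s=\chi_0\cdot\mathrm{id}
\]
for some scalar $\chi_0$. An indecomposable representation is unitarizable with $\chi$ if and only if it is stable for $\chi$; see \cite{King}, \cite[Theorem 8]{GY} and \cite[Section 6]{FI}. So Theorem \ref{main} answers the question of \cite{WY}.

\begin{cor}
A finite poset is tame if and only if each of its Schurian representations over $\mathbb C$ is unitarizable with some positive weight. \qed
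\end{cor}

\appendix
\section{The derived poset}\label{app}

Let $S$ be tame, let $m$ be maximal, and put $I=S_{<m}$ and $C=S\setminus\dn m$. Let $\Pi$ be any set of incomparable pairs in $C$ having no common lower bound in $S$. Define $S'=I\cup C\cup\Pi$ and the ideals $\bar y$ as in Section \ref{sDiff}. No element of $I$ lies above an element of $C\cup\Pi$. Let $q'$ be the Tits form of $S'$. To a vector $x'$ on $S'$, with $k=x'(\Pi)$, attach the vector $x$ on $S$ given by
\begin{equation}\label{integral}
x_0=x'_0+k,\qquad x_m=x'_0-x'(I),\qquad x_u=x'_u+\sum_{\pi\ni u}x'_\pi\quad(u\ne m).
\end{equation}

\begin{lem}\label{derived}
\begin{enumerate}
\item For $x'\ge0$ we have $0\le q(x)\le q'(x')$. In particular $S'$ is tame.
\item If $x'$ is isotropic and $k>0$, then $x$ is isotropic and $x_m=k$. Moreover, every pair $\pi\in\supp x'$ meets $\bar y$ for every $y\in\supp x'\setminus I$.
\item If $S$ does not contain $\NZ$, then neither does $S'$.
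\end{enumerate}
\end{lem}

\begin{proof}
Regard each $y\in S'$ as a subset of $S$ with one or two elements. An element of $S$ lies below at most one member of a pair. So the number of $(c,c')\in y\times y'$ with $c\le c'$ is $|y\cap\bar y'|$. This number is $[y\le y']$ if $y$ is a single element, and $[y\le y']+[y\cap\bar y'\ne\emptyset]$ if $y$ is a pair. The terms of $q(x)$ which involve $x_m$ add up to $-kx_m$. Expanding the other terms, we obtain
\begin{equation}\label{compare}
q'(x')=q(x)+\sum_{\substack{\pi\in\Pi,\ y\in C\cup\Pi\\ \pi\cap\bar y=\emptyset}}x'_\pi x'_y .
\end{equation}

(1) For $x'\ge0$, only the coordinate $x_m$ of $x$ can be negative. If it is, replace it by zero to get a vector $x^\circ\ge0$. Then $q(x)=q(x^\circ)-kx_m\ge0$.

(2) By (1), $q(x)=0$ and the sum in \eqref{compare} vanishes. If $x_m<0$, then $q(x)\ge-kx_m>0$. So $x$ is isotropic. Since $(x,e_m)=x_m-k$, \eqref{iso} gives $x_m=k$.

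(3) Suppose that $S'$ contains a copy $Z$ of $\NZ$. It must contain a pair. We refer to its \emph{lower}, \emph{upper} and \emph{isolated} elements, two of each. Let $\Lambda_1,\Lambda_2$ be its two four-element antichains. Let $\delta'_j$ be the vector with $2$ at the index $0$ and $1$ on $\Lambda_j$, and let $\delta_j$ be attached to it by \eqref{integral}. All positive combinations of $\delta'_1,\delta'_2$ are isotropic, so (2) applies to them. By linearity $2-|\Lambda_j\cap I|=|\Lambda_j\cap\Pi|$, and each $\delta_j$ is isotropic. We obtain:
\begin{itemize}
\item[(i)] each $\Lambda_j$ has exactly two elements in $C$;
\item[(ii)] each element of $Z\cap C$ is greater than or equal to a member of each pair in $Z$;
\item[(iii)] two comparable pairs in $Z$ have a common member.
\end{itemize}
We claim also:
\begin{itemize}
\item[(iv)] if $\pi\in\Lambda_j$ is a pair and $\Lambda_j\cap C=\{u_1,u_2\}$, then $\pi=\{s,t\}$ with $s<u_1$ and $t<u_2$.
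\end{itemize}
By (ii), each $u_i$ is above exactly one member of $\pi$. Suppose that both are above $s$. If $\pi$ is the only pair in $\Lambda_j$, then $(\delta_j,e_t)=2-3<0$, contrary to \eqref{iso}. Let there be a second pair $\pi'$. Then $(\delta_j,e_t)=0$ forces $t$ either to belong to $\pi'$ or to be comparable with both its members. The latter is impossible, since they have no common lower bound and $\pi'\not<\pi$. So $\pi'=\{s',t\}$, and $\{s,s'<u_1,u_2\}\sqcup\{t\}\sqcup\{m\}$ is a copy of $\NZ$ in $S$. This proves (iv).

We now distinguish three cases, according to the number of isolated elements in $C$.

\emph{None.} By (i), the lower and upper elements are in $C$, so some isolated element is a pair $\pi$. By (iv), its members lie below the two lower elements. So the upper elements lie above $\pi$, a contradiction.

\emph{One,} say $u$. The lower elements are $c\in C$ and $a\notin C$, and the upper ones are $c'\in C$ and $a'\notin C$. Since $c<a'$, the element $a'$ is a pair $\{s,t\}$, with $s<c'$ and $t<u$ by (iv). Then $c\le s$, and $c=s$ by (ii). If $a\in I$, then $a<a'$ gives $a<c$ or $a<u$, which is false. So $a$ is a pair. It does not contain $s=c$, so it contains $t$ by (iii). Then $t<c'$, and hence $a'<c'$, a contradiction.

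\emph{Two,} say $u_1,u_2$. Some upper element is a pair. By (iv), a lower element in $I$ would lie below $u_1$ or $u_2$. So both lower elements are pairs $\pi_1,\pi_2$, and hence the upper ones are pairs $\pi_3,\pi_4$. Write $\pi_i=\{s_i,t_i\}$, with $s_i<u_1$ and $t_i<u_2$. These pairs are ordered componentwise. Let $\Lambda_1$ be the lower antichain. If $s_1=s_2$, then $t_1,t_2$ are incomparable, and $(\delta_1,e_{t_1})=3-4<0$. So $s_1\ne s_2$, and likewise $t_1\ne t_2$. By (iii), the pairs $\pi_3,\pi_4$ are $\{s_1,t_2\}$ and $\{s_2,t_1\}$. Both lie above $\pi_1$ and $\pi_2$, so $s_1\le s_2\le s_1$. This is a contradiction.
\end{proof}

\end{document}
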